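\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IT}{\mathbb T}
\newcommand{\C}{\mathcal C}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The bicyclic semigroup and almost periodic compactifications]{Embedding the bicyclic semigroup into countably compact semigroups with trivial almost periodic compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
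We construct in ZFC a Tychonoff countably compact topological semigroup that contains the bicyclic semigroup $\C(p,q)$ and whose almost periodic compactification is a singleton. It can be made to contain any given Tychonoff countably compact topological semigroup as well. This solves a problem of Banakh, Dimitrova and Gutik. We also prove that the almost periodic compactifications of Hausdorff countably compact topological semigroups with a dense copy of $\C(p,q)$ are exactly the compact monothetic groups. Under the Continuum Hypothesis all metrizable ones, including the trivial group, come from Tychonoff semigroups.
\end{abstract}

\maketitle

This paper is concerned with how far a countably compact topological semigroup containing the bicyclic semigroup $\C(p,q)=\la p,q\mid qp=1\ra$ can be from the compact ones. Koch and Wallace \cite{KW} showed that $\C(p,q)$ lies in no compact topological semigroup. Banakh, Dimitrova and Gutik \cite[Theorems 6.1 and 6.6]{BDG} embedded it into a Tychonoff countably pracompact topological semigroup. They obtained a countably compact one from any infinite torsion-free abelian countably compact group without non-trivial convergent sequences. Trianon Fraga and Rodrigues \cite{FR} have recently constructed such a group in ZFC, after the Boolean case had been settled by Hru\v s\'ak, van Mill, Ramos-Garc\'\i a and Shelah \cite{HMRS}. This solves the first of the three problems posed in \cite{BDG}. The second was solved by Bardyla and Ravsky \cite{BR}.

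The countably compact semigroups $S$ obtained in this way stay close to compact groups: the ideal $S\setminus\C(p,q)$ maps into a compact group by a continuous one-to-one homomorphism. In particular, the almost periodic compactification $\AP(S)$ is infinite. The third problem \cite[Problem 7.3]{BDG} asks whether $\AP(S)$ can be a singleton for some non-trivial countably compact, or even countably pracompact, topological semigroup $S$. As far as we know, it has remained open.

Our main result, Theorem~\ref{main}, strengthens the embedding theorem and solves this problem. In ZFC, for every Tychonoff countably compact topological semigroup $T$, the product $T\times\C(p,q)$ is an open subsemigroup of a Tychonoff countably compact topological monoid $S$ such that $\AP(S)$ is a singleton.

We then turn to dense embeddings. If $\C(p,q)$ is dense in $S$, then $\AP(S)$ is a compact monothetic group by the proof of \cite[Theorem 5.1(5)]{BDG}. Theorem~\ref{dense} shows in ZFC that every compact monothetic group occurs for a Hausdorff countably compact $S$. Theorem~\ref{ch} makes $S$ Tychonoff when the group is metrizable. This last theorem uses the Continuum Hypothesis, which we have not been able to remove.

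As in \cite{Tk,RS,BDG}, we adjoin a free generator as a limit of each sequence, and the ultrafilters in our ZFC results are those of \cite{HMRS,FR}. The new ingredient is the topology. It is generated by characters that are made continuous only on proper open subsemigroups. Enough of them are available near each point to separate points, while no unwanted character is continuous everywhere. Section~\ref{s1} reduces all three theorems to the construction of commutative monoids, and Section~\ref{s2} supplies the characters. The theorems are proved in Sections~\ref{s3}--\ref{s5}.

Topological semigroups are Hausdorff unless we say otherwise, and $\C(p,q)$ is discrete. We write $\IT=\IR/\IZ$, and $\|z\|$ is the distance from $z\in\IT$ to $0$. A \emph{character} is a homomorphism into $\IT$, not necessarily continuous. The group of all characters of an abelian group $H$ is denoted by $\widehat H$.

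\section{Attaching semigroups to an envelope of a discrete group}\label{s1}

Recall that $\AP(S)$ is the universal compact topological semigroup receiving a continuous homomorphism from $S$. The following notion isolates the properties of the monoid built in \cite[Lemma 6.5]{BDG} that we shall need.

\begin{defn}
An \emph{envelope} of an infinite abelian group $H$ is a countably compact commutative topological monoid $(M,+)$ such that $H$ is a dense submonoid of $M$, all points of $H$ are isolated in $M$, and $M\setminus H$ is an ideal.
\end{defn}

\begin{prop}\label{dual}
If $M$ is an envelope of $H$, then $\AP(M)$ is a compact abelian group, and its dual is isomorphic to the group of continuous characters of $M$.
\end{prop}

\begin{proof}
The image of $H$ is a dense abelian subgroup of $\AP(M)$. A compact topological semigroup with a dense subgroup is a topological group, see \cite[Theorem 2.5]{BDG}. It remains to apply the universal property to homomorphisms into $\IT$.
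\end{proof}

The next construction is a variant of the attaching operation of \cite{BDG}.

\begin{prop}\label{attach}
Let $M$ be an envelope of $H$, let $a\in H$ have infinite order, and let $T$ be a countably compact topological monoid. Then $T\times\C(p,q)$ is an open submonoid of a countably compact topological monoid $S$ such that
\begin{enumerate}
\item $\AP(S)\cong\AP(M)$;
\item $S$ is Tychonoff if $T$ and $M$ are;
\item $T\times\C(p,q)$ is dense in $S$ if $a$ generates $H$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Delta$ be the disjoint union of $\C(p,q)$ and $H$. Define $\pi:\Delta\to H$ by $\pi(p^mq^n)=(m-n)a$ and $\pi(h)=h$ for $h\in H$. Extend the multiplication of $\C(p,q)$ by putting $xy=\pi(x)+\pi(y)$ if $x$ or $y$ is in $H$. Topologize $\Delta$ as the sum of the fibers $\pi^{-1}(h)$, where each infinite fiber is a sequence converging to $h$ (compare \cite{ES}). If $p^mq^n\cdot p^iq^j=p^kq^l$, then $k\ge m$ and $l\ge j$. So, when two factors stay in fixed fibers and one of them tends to a point of $H$, their product tends to the point of $H$ in its fiber. Thus $\Delta$ is a topological monoid.

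Put $E=T\times\Delta$, and let $S$ be the disjoint union of $E$ and $M\setminus H$. Define $\varrho:S\to M$ by $\varrho(t,d)=\pi(d)$ on $E$ and by the identity on $M\setminus H$. Extend the multiplication of $E$ by $xy=\varrho(x)+\varrho(y)$ if $x$ or $y$ is in $M\setminus H$. Then $S$ is a monoid and $\varrho$ is a homomorphism. Give $S$ the topology generated by the open subsets of $E$ and the sets $\varrho^{-1}(U)$ with $U$ open in $M$. The latter sets form a base at the points of the ideal $M\setminus H$, so the multiplication is continuous.

For $h\in H$ the fiber $\varrho^{-1}(h)=T\times\pi^{-1}(h)$ is clopen and countably compact. It follows that $S$ is Hausdorff and satisfies (2). An infinite set $A\subset S$ either meets such a fiber in an infinite set or has infinite image $\varrho(A)$. In the second case $\varrho(A)$ accumulates at a point of $M\setminus H$, and so does $A$. Hence $S$ is countably compact. Since $E$ is dense in $S$, we also get (3).

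To prove (1), identify $M$ with the subsemigroup $(\{1\}\times H)\cup(M\setminus H)$, so that $\varrho$ becomes a continuous homomorphic retraction. Identify $\C(p,q)$ with $\{1\}\times\C(p,q)$. Let $\eta$ be a continuous homomorphism of $S$ onto a dense subsemigroup of a compact topological semigroup, which is then a monoid. In a compact topological monoid the group of units is closed, and $yx=1$ implies $xy=1$ by \cite{KW}. So $\eta(p^nq^n)=1$ for all $n$, and in the limit $\eta$ sends the neutral element of $H$ to $1$. Therefore $\eta(H)$, and hence $\eta(M)$, consists of units. Fix $m\in M\setminus H$. For $x\in S$ we have $xm=\varrho(x)m$, and cancelling $\eta(m)$ gives $\eta(x)=\eta(\varrho(x))$. Thus $\varrho$ induces an isomorphism $\AP(S)\to\AP(M)$.
\end{proof}

Continuous characters will be identified by means of a standard fact.

\begin{lem}\label{local}
Let $H_0$ be a subgroup of an abelian group $H$, let $g_0\in H$ and $\psi,\chi_1,\dots,\chi_n\in\widehat H$, and let $V_1,\dots,V_n\subset\IT$ be open. Suppose that the set $W=\{g\in g_0+H_0:\chi_j(g)\in V_j\text{ for all }j\}$ is non-empty and $\|\psi(g)-\psi(g')\|<1/4$ for all $g,g'\in W$. Then $\psi$ agrees on $H_0$ with an integer combination of $\chi_1,\dots,\chi_n$.
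\end{lem}

\begin{proof}
Let $\Lambda\subset\IT^n\times\IT$ be the closure of the image of $H_0$ under $(\chi_1,\dots,\chi_n,\psi)$. If $h\in H_0$ and all $\chi_j(h)$ are small enough, then $\|\psi(h)\|<1/4$. So the subgroup $\{z:(0,z)\in\Lambda\}$ lies in the arc $\|z\|\le1/4$ and is trivial. Thus $\Lambda$ is the graph of a continuous character of a closed subgroup of $\IT^n$, and this character extends continuously to $\IT^n$.
\end{proof}

\section{Monoids generated by formal limits}\label{s2}

Let $H$ be a non-trivial torsion-free abelian group and let $\Omega\subset\cc$. In the group $G=H\oplus\bigoplus_{\alpha\in\Omega}\IZ x_\alpha$ consider the submonoid $M$ generated by $H$ and all $x_\alpha$. Let $M_\alpha$ be the submonoid generated by $H$ and the $x_\beta$ with $\beta<\alpha$. A sum of elements of $M$ lies in $H$ only if all the summands do.

\begin{defn}
A \emph{limit system} over $H$ assigns to each $\alpha\in\Omega$ a sequence $f_\alpha:\w\to M_\alpha$ and a free ultrafilter $u_\alpha$ on $\w$. It is \emph{complete} if every injective sequence in $M$ has some $f_\alpha$ as a subsequence. A topology on $M$ is \emph{compatible} if $f_\alpha(n)\to x_\alpha$ along $u_\alpha$ for every $\alpha\in\Omega$.
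\end{defn}

Given a limit system, we always extend a character $\chi$ of $H$ to $G$ by the recursion
$$\chi(x_\alpha)=\lim_{n\to u_\alpha}\chi(f_\alpha(n)).$$
This extension is additive in $\chi$. For $g\in G$ let $D(g)$ be the least subset of $\Omega$ that contains the indices occurring in $g$ and, together with any $\alpha$, the indices occurring in the terms of $f_\alpha$. It is countable.

\begin{lem}\label{isolate}
Let $\tau$ be a compatible Hausdorff semigroup topology on the monoid $M$ of a complete limit system. Then $H$ is $\tau$-dense. Declaring the points of $H$ isolated turns $M$ into an envelope of $H$, which is Tychonoff if $\tau$ is.
\end{lem}

\begin{proof}
The closure of $H$ is a submonoid, so by induction it contains every $x_\alpha$. The points of the ideal $M\setminus H$ keep their neighborhood bases in the new topology. Therefore addition remains continuous, $H$ remains dense, and every infinite set accumulates at some $x_\alpha$. For complete regularity, use the $\tau$-continuous functions at points of $M\setminus H$ and characteristic functions of singletons at points of $H$.
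\end{proof}

We need systems with many characters. The next three lemmas adapt the method of Trianon Fraga and Rodrigues \cite[Sections 3--6]{FR}, whose block ultrafilters go back to \cite{HMRS}. We include short proofs because we need to prescribe the limits and to treat several groups at once.

\begin{lem}[{\cite[Lemma 3.1]{FR}}]\label{kron}
For all $n\ge1$ and $\delta>0$ there is a positive integer $B(n,\delta)$ with the following property. Let $l\le n$, let $g_1,\dots,g_l$ be elements of an abelian group, and let $z_1,\dots,z_l\in\IT$. Suppose that $\sum a_ig_i=0$ implies $\sum a_iz_i=0$ for all integers $|a_i|\le B(n,\delta)$. Then some character $\chi$ satisfies $\|\chi(g_i)-z_i\|<\delta$ for all $i$.
\end{lem}

\begin{proof}
Adding zeros, assume that $l=n$. Cover $\IT^n$ by $N$ Borel sets of diameter less than $\delta/2$ in the maximum metric. Take a continuous $\varphi:\IT^n\to[0,1]$ that equals $1$ on the $\delta/2$-ball about $0$ and vanishes off the open $\delta$-ball. Take a trigonometric polynomial $P$ with $|P-\varphi|<1/(2N)$, and let $B(n,\delta)$ bound its frequencies.

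Let $\mu$ be the Haar probability measure of the closed subgroup of $\IT^n$ formed by the vectors $(\chi(g_i))_i$. By invariance, $\int\varphi\,d\mu\ge1/N$. The monomial with frequency $(a_i)$ has integral $0$ unless $\sum a_ig_i=0$. So the hypothesis gives $\int P(w-z)\,d\mu(w)=\int P\,d\mu$. Hence $\int\varphi(w-z)\,d\mu(w)>0$, which is the assertion.
\end{proof}

Divide $\w$ into consecutive intervals $I_0,I_1,\dots$ with $|I_k|=(k+1)m_k$, where $m_k=k+1+\sum_{l<k}|I_l|$. Put
$$B_k=B(m_k+|I_k|,2^{-k}),\qquad L_k=(m_k+1)!\,B_k^{m_k+1}.$$
A sequence $f$ in an abelian group is \emph{thin} if, for all large $k$, we have $\sum_{n\in I_k}a_nf(n)\ne0$ for every non-zero integer vector $(a_n)$ with $|a_n|\le L_k$.

\begin{lem}\label{thin}
Given countably many sequences in torsion-free abelian groups, there is a strictly increasing $\sigma:\w\to\w$ such that, for each of these sequences $h$, the subsequence $h\circ\sigma$ is eventually constant or thin.
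\end{lem}

\begin{proof}
After a diagonalization, each sequence is eventually constant or eventually injective. List those of the second kind. For $n\in I_k$ choose $\sigma(n)$ so large that, for the first $k$ listed sequences $h$, the element $h(\sigma(n))$ solves no equation $ax+\sum_{l\in I_k,\,l<n}a_lh(\sigma(l))=0$ with $a\neq0$ and $|a|,|a_l|\le L_k$. There are finitely many such equations, and each has at most one solution.
\end{proof}

Fix an almost disjoint family $(A_\alpha)_{\alpha<\cc}$ of infinite subsets of $\w$. Since $m_k/|I_k|\to0$, for each $\alpha$ there is a free ultrafilter $u^0_\alpha$ containing all sets
$$\bigcup_{k\in A_\alpha,\ k\ge k_0}I'_k,\qquad\text{where } I'_k\subset I_k\text{ and }|I_k\setminus I_k'|\le m_k.$$

\begin{lem}\label{fusion}
Let $D\subset\cc$ be countable. For $\alpha\in D$ let $f_\alpha$ be a thin sequence in an abelian group $G$, and let $c_\alpha\in G$, $b_\alpha\in\IZ\setminus\{0\}$ and $z_\alpha\in\IT$. Then some character $\chi$ of $G$ satisfies $\lim_{n\to u^0_\alpha}\chi(b_\alpha f_\alpha(n)+c_\alpha)=z_\alpha$ for all $\alpha\in D$.
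\end{lem}

\begin{proof}
Remove finite sets from the $A_\alpha$, $\alpha\in D$, so that they become disjoint and the thinness condition for $f_\alpha$ holds at every $k\in A_\alpha$. We define characters $\chi_k$, starting from $\chi_{-1}=0$, and sets $I'_k\subset I_k$. If $k$ lies in none of these $A_\alpha$, put $\chi_k=\chi_{k-1}$.

Let $k\in A_\alpha$. List as $g_1,\dots,g_m$ the elements $f_\beta(n)$ with $n\in I'_l$, $l\in A_\beta$, $l<k$, together with the $c_\beta$ for which $\min A_\beta\le k$. Then $m\le m_k$. Call $a\in\IZ^{I_k}$ \emph{short} if all $|a_n|\le B_k$ and $\sum a_nf_\alpha(n)=\sum d_jg_j$ for some integers $|d_j|\le B_k$. Let $R\subset\IQ^{I_k}$ be the span of the short vectors.

We claim that $\dim R\le m$. Otherwise there are linearly independent short vectors $a^0,\dots,a^m$, with corresponding vectors $d^0,\dots,d^m\in\IZ^m$. Cramer's rule gives a non-trivial relation $\sum t_id^i=0$ with integers $|t_i|\le m!B_k^m$. Then $a=\sum t_ia^i$ is non-zero, has entries bounded by $L_k$, and satisfies $\sum a_nf_\alpha(n)=0$. This contradicts thinness.

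Choose $J\subset I_k$ with $|J|\le m$ such that the projection $R\to\IQ^J$ is injective, and put $I_k'=I_k\setminus J$. In any relation with coefficients bounded by $B_k$ among the $g_j$ and the $f_\alpha(n)$, $n\in I_k'$, the coefficients of the latter vanish. Choose $w_k\in\IT$ with $b_\alpha w_k=z_\alpha-\chi_{k-1}(c_\alpha)$. Lemma~\ref{kron} gives a character $\chi_k$ with
$$\|\chi_k(g_j)-\chi_{k-1}(g_j)\|<2^{-k}\ \ (j\le m),\qquad \|\chi_k(f_\alpha(n))-w_k\|<2^{-k}\ \ (n\in I_k').$$

Let $\chi$ be a cluster point of $(\chi_k)$ in $\IT^G$. Summing the errors, we obtain $\|\chi(b_\alpha f_\alpha(n)+c_\alpha)-z_\alpha\|\le(|b_\alpha|+1)2^{1-k}$ for $k\in A_\alpha$ and $n\in I_k'$.
\end{proof}

A limit system is called \emph{thin} if $u_\alpha=u^0_\alpha$ and $f_\alpha$ is thin for every $\alpha\in\Omega$.

\begin{prop}\label{onto}
In a thin limit system, $\{\chi(g):\chi\in\widehat H\}=\IT$ for every non-zero $g\in G$.
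\end{prop}

\begin{proof}
For $g\in H$ this holds because $g$ has infinite order. Otherwise write $g=bx_\beta+g'$, where $b\ne0$ and $g'$ involves only indices below $\beta$. Then $\beta=\max D(g)$. Given $z\in\IT$, apply Lemma~\ref{fusion} to $D(g)$, taking $(b_\beta,c_\beta,z_\beta)=(b,g',z)$ and $(b_\alpha,c_\alpha,z_\alpha)=(1,-x_\alpha,0)$ for $\alpha\ne\beta$. Let $\chi'$ be the resulting character of $G$, and let $\chi$ be the recursive extension of $\chi'|H$. By induction, $\chi(x_\alpha)=\chi'(x_\alpha)$ for $\alpha\in D(g)\setminus\{\beta\}$. Hence $\chi(g)=\lim_{n\to u_\beta}\chi'(bf_\beta(n)+g')=z$.
\end{proof}

\begin{rem}\label{many}
Let $\Gamma\subset\widehat H$ satisfy $\{\chi(g):\chi\in\Gamma\}=\IT$. Suppose that each element of $\Gamma$, multiplied by some positive integer, falls into the group generated by a family $\mathcal X\subset\widehat H$. Then $\chi(g)\ne0$ for uncountably many $\chi\in\mathcal X$. Indeed, only countably many points of $\IT$ have a positive multiple in a given countable subgroup.
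\end{rem}

\section{A countably compact semigroup with trivial compactification}\label{s3}

We can now prove the main theorem. No additional set-theoretic assumption is used.

\begin{thm}\label{main}
For every countably compact topological semigroup $T$ there is a countably compact topological monoid $S$ such that $T\times\C(p,q)$ is an open subsemigroup of $S$ and $\AP(S)$ is a singleton. If $T$ is Tychonoff, then so is $S$.
\end{thm}

The work is done by the following lemma.

\begin{lem}\label{nochar}
The free abelian group $H$ of rank $\cc$ has a Tychonoff envelope without non-zero continuous characters.
\end{lem}

\begin{proof}
Let $(e_i)_{i<\cc}$ be a basis of $H$ and let $\Omega=\cc$.
\smallskip

1. \emph{The limit system.} Along with the sequences $f_\alpha$ we define sets $\Omega_i\subset\cc$ and homomorphisms
$$\lambda_i:G\to G^i=\IZ\oplus\bigoplus_{\alpha\in\Omega_i}\IZ y_\alpha\qquad(i<\cc)$$
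such that each element of $G$ is sent to $0$ by all but countably many $\lambda_i$. On $H$ let $\lambda_i$ be the $i$-th coordinate.

List the injective sequences in $M$ as $(h_\alpha)_{\alpha<\cc}$, each occurring $\cc$ times. At stage $\alpha$ let $h=h_\alpha$ if its terms lie in $M_\alpha$. Otherwise let $h$ be any injective sequence in $H$. Only countably many of the sequences $\lambda_i\circ h$ are non-zero. By Lemma~\ref{thin}, $h$ has a thin subsequence $f_\alpha$ such that every $\lambda_i\circ f_\alpha$ is eventually constant or thin. In the first case let $\lambda_i(x_\alpha)$ be the eventual value. In the second case put $\alpha$ into $\Omega_i$ and let $\lambda_i(x_\alpha)=y_\alpha$.

With $u_\alpha=u_\alpha^0$ we get a thin system over $H$. It is complete because $\cc$ has uncountable cofinality. For each $i$ the sequences $\lambda_i\circ f_\alpha$, $\alpha\in\Omega_i$, form a thin system over $\IZ$, and $\lambda_i$ maps $M$ into its monoid. In particular,
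\begin{equation}\label{face}
\lambda_i(s+s')\in\IZ\ \Longrightarrow\ \lambda_i(s),\lambda_i(s')\in\IZ\qquad(s,s'\in M).
\end{equation}
Each $\Omega_i$ is non-empty, since some $f_\alpha$ is a subsequence of $(ne_i)_{n\in\w}$.

For $\theta\in\widehat\IZ$, extended recursively to $G^i$, the character $\theta\circ\lambda_i$ is the recursive extension of its restriction to $H$. So we may regard $\Gamma_i=\{\theta\circ\lambda_i:\theta\in\widehat\IZ\}$ as a subgroup of $\widehat H$. The sum $\Gamma$ of these subgroups is direct.
\smallskip

2. \emph{The characters.} By Proposition~\ref{onto} there is a group $\Gamma'$ of size $\cc$ with $\Gamma\subset\Gamma'\subset\widehat H$ such that $\{\chi(g):\chi\in\Gamma'\}=\IT$ for all non-zero $g\in G$. Choose a maximal linearly independent subset of each $\Gamma_i$. Choose also a maximal set $\Xi\subset\Gamma'$ that is linearly independent modulo $\Gamma$. The union of all these sets is linearly independent and has size $\cc$. Enumerate it without repetitions as $(\chi_j)_{j<\cc}$. Proposition~\ref{onto} and Remark~\ref{many} give:
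\begin{itemize}
\item[(a)] if $0\ne g\in G$, then $\chi_j(g)\ne0$ for uncountably many $j$;
\item[(b)] if $0\ne g\in G^i$, then for uncountably many $j$ we have $\chi_j=\theta\circ\lambda_i$ with $\theta(g)\ne0$.
\end{itemize}

3. \emph{The topology.} Let $\tau$ be generated by the sets
$$W(j,k,V)=\{s\in M:\lambda_j(s)=k,\ \chi_j(s)\in V\},$$
where $j<\cc$, $k\in\IZ$ and $V\subset\IT$ is open. By \eqref{face}, addition is continuous. If $\lambda_j(x_\alpha)=k\in\IZ$, then $\lambda_j(f_\alpha(n))=k$ for all large $n$. Hence $\tau$ is compatible.

Given $s\ne s'$ in $M$, property (a) provides $j$ with $\lambda_j(s)=\lambda_j(s')=0$ and $\chi_j(s)\ne\chi_j(s')$. So $\tau$ is Hausdorff.

Next, each open set $W(i,k,\IT)$ is closed. Indeed, let $\lambda_i(s)\ne k$. Applying (b) to $\lambda_i(s)-k$, find $j$ such that $\lambda_j(s)=0$, $\chi_j=\theta\circ\lambda_i$ and $\chi_j(s)\ne\theta(k)$. Then $W(j,0,\IT\setminus\{\theta(k)\})$ is a neighborhood of $s$ that misses $W(i,k,\IT)$. Since $\chi_j$ is continuous on the clopen set $W(j,k,\IT)$, all the sets $W(j,k,V)$ are cozero sets. Thus $\tau$ is Tychonoff, and Lemma~\ref{isolate} makes $M$ a Tychonoff envelope of $H$.
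\smallskip

4. \emph{Continuous characters vanish.} Let $\psi$ be a continuous character of this envelope. We claim that for every non-empty finite $F\subset\cc$ there is a finite $E\subset\cc\setminus F$ with
\begin{equation}\label{span}
\psi|H\in\la\chi_j:j\in E\ra+\sum_{i\in E}\Gamma_i.
\end{equation}
Pick $\alpha_i\in\Omega_i$ for $i\in F$ and put $s=\sum_{i\in F}x_{\alpha_i}$. As $s\notin H$, it has a neighborhood $\bigcap_{j\in E}W(j,k_j,V_j)$, with $E$ finite, on which $\psi$ varies by less than $1/4$. By \eqref{face}, $\lambda_i(s)\notin\IZ$ for $i\in F$, so $E\cap F=\emptyset$. The neighborhood meets $H$. By Lemma~\ref{local}, $\psi$ agrees with a combination of the $\chi_j$, $j\in E$, on $H\cap\bigcap_{i\in E}\ker\lambda_i$. This proves \eqref{span}.

In particular, $\psi|H$ lies in the direct sum $\bigoplus_i\Gamma_i\oplus\la\Xi\ra$. Let $F$ contain all $i$ for which its $\Gamma_i$-component is non-zero, and take $E$ as in \eqref{span}. The projection that kills the summands $\Gamma_i$, $i\in E$, fixes $\psi|H$ and sends each $\chi_j$ to itself or to $0$. Hence $\psi|H\in\la\chi_j:j\in E\ra$. The same argument for $F\cup E$ gives $\psi|H\in\la\chi_j:j\in E'\ra$ with $E'\cap E=\emptyset$. By independence $\psi|H=0$, and by density $\psi=0$.
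\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M$ be the envelope from Lemma~\ref{nochar}. By Proposition~\ref{dual}, $\AP(M)$ is a compact abelian group with trivial dual, hence a singleton. Adjoin an isolated unit to $T$ and apply Proposition~\ref{attach}.
\end{proof}

\begin{cor}
The bicyclic semigroup embeds into a Tychonoff countably compact topological monoid $S$ all of whose continuous homomorphisms into compact topological semigroups, or into topological groups, are constant.
\end{cor}

\begin{proof}
Take $T$ to be a singleton. A countably compact subsemigroup of a topological group is totally bounded, so its closure in the Ra\u\i kov completion is a compact topological semigroup.
\end{proof}

\begin{rem}
The square of $S$ cannot be made countably compact, or even pseudocompact. A Tychonoff topological semigroup with pseudocompact square embeds into its almost periodic compactification, see \cite[Theorem 2.3]{BDG}.
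\end{rem}

\section{Compactifications of semigroups with a dense copy of $\C(p,q)$}\label{s4}

The semigroup just constructed is not separable. The next theorem determines, again in ZFC, what $\AP(S)$ can be when $\C(p,q)$ is dense in $S$. A topological group is \emph{monothetic} if it has a dense cyclic subgroup.

\begin{thm}\label{dense}
For a compact topological semigroup $K$ the following are equivalent:
\begin{enumerate}
\item $K\cong\AP(S)$ for some Hausdorff countably compact topological semigroup $S$ with a dense copy of $\C(p,q)$;
\item $K$ is a monothetic group.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is contained in the proof of \cite[Theorem 5.1(5)]{BDG}.

Assume (2). A homomorphism $\IZ\to K$ with dense image identifies the dual of $K$ with a subgroup $\Gamma\subset\widehat\IZ$. Take a complete thin system over $\IZ$ with $\Omega=\cc$; it is obtained from Lemma~\ref{thin} by listing the injective sequences as in Lemma~\ref{nochar}. Let $(\chi_j)_{j\in J}$, $J\subset\cc$, be a maximal family in $\widehat\IZ$ that is linearly independent modulo $\Gamma$. Let $\tau$ be generated by the sets
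$$\{s\in M:\chi(s)\in V\}\quad\text{and}\quad\{s\in M:j\notin D(s),\ \chi_j(s)\in V\},$$
where $\chi\in\Gamma$, $j\in J$ and $V\subset\IT$ is open. We have $D(s+s')=D(s)\cup D(s')$ for $s,s'\in M$, and $D(f_\alpha(n))\subset D(x_\alpha)$. So $\tau$ is a compatible semigroup topology.

Suppose that $s\ne s'$ are not separated by $\Gamma$. By Proposition~\ref{onto} and Remark~\ref{many}, they are separated by uncountably many $\chi_j$, and hence by one with $j\notin D(s)\cup D(s')$. Thus $\tau$ is Hausdorff, and Lemma~\ref{isolate} makes $M$ an envelope of $\IZ$ on which all $\chi\in\Gamma$ are continuous.

Let $\psi$ be any continuous character of this envelope and let $F\subset\cc$ be finite and non-empty. Apply Lemma~\ref{local} to the trace on $\IZ$ of a small basic neighborhood of $\sum_{j\in F}x_j$. It gives $\psi|\IZ\in\Gamma+\la\chi_j:j\in J\setminus F\ra$. As $F$ is arbitrary, independence modulo $\Gamma$ yields $\psi|\IZ\in\Gamma$. By Proposition~\ref{dual} and Pontryagin duality, $\AP(M)\cong K$. Now apply Proposition~\ref{attach} with $T$ a singleton and $a=1$.
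\end{proof}

\section{Tychonoff semigroups with a dense copy of $\C(p,q)$}\label{s5}

Density and complete regularity can consistently be had together.

\begin{thm}\label{ch}
Assume the Continuum Hypothesis. For every compact metrizable monothetic group $K$ there is a Tychonoff countably compact topological semigroup $S$ with a dense copy of $\C(p,q)$ such that $\AP(S)\cong K$. In particular, $\AP(S)$ can be a singleton.
\end{thm}

The proof requires five lemmas. Under CH we can fix pairwise non-isomorphic selective ultrafilters $u_\alpha$, $\alpha<\w_1$, see \cite{CN}. In this section all limit systems are over $\IZ$, use these ultrafilters, and consist of injective sequences. When $f_\alpha$ is under discussion, ``almost all $n$'' refers to $u_\alpha$. The first lemma is a form of a known diagonalization for selective ultrafilters; compare \cite{MGT}.

\begin{lem}\label{game}
Let $D\subset\w_1$ be countable and non-empty. Suppose that a set $A(\sigma,\alpha)\in u_\alpha$ is given for every $\alpha\in D$ and every finite sequence $\sigma$ in $D\times\w$. Then there is a sequence $(\alpha_k,n_k)_{k\in\w}$ in $D\times\w$ such that $n_0<n_1<\cdots$, each $n_k$ lies in $A((\alpha_i,n_i)_{i<k},\alpha_k)$, and $\{n_k:\alpha_k=\alpha\}\in u_\alpha$ for all $\alpha\in D$.
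\end{lem}

\begin{proof}
Write $D$ as the union of an increasing sequence of finite sets $D_j$. As $u_\alpha$ is a P-point, some $U_\alpha\in u_\alpha$ is almost contained in every $A(\sigma,\alpha)$. Choose $0=l_0<l_1<\cdots$ such that $U_\alpha\setminus l_{j+1}\subset A(\sigma,\alpha)$ whenever $\alpha\in D_j$ and $\sigma$ is a sequence without repetitions in $D_j\times l_j$. Put $\varphi(n)=j$ for $l_j\le n<l_{j+1}$. By selectivity, shrink $U_\alpha$ so that $\varphi$ is injective on it, and so that $\varphi(n)\ge1$ and $\alpha\in D_{\varphi(n)-1}$ for all $n\in U_\alpha$.

The ultrafilters $\varphi(u_\alpha)$ and $\varphi(u_\alpha)+1$ are isomorphic to $u_\alpha$, and they differ by parity. So, as $\alpha$ runs over $D$, we get countably many distinct P-points, and such a family has pairwise disjoint members. Shrinking again, we may assume that all the sets $\varphi(U_\alpha)$ and $\varphi(U_\alpha)+1$ are pairwise disjoint. Enumerate the pairs $(\alpha,n)$ with $n\in U_\alpha$ by increasing $n$. If $\varphi(n_k)=j+1$, then $\alpha_k\in D_j$ and all earlier pairs lie in $D_j\times l_j$. So $n_k$ belongs to the required set.
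\end{proof}

The homomorphisms $\lambda_i$ of Section~\ref{s3} will be replaced by chains of compact sets of characters. For $l\in\w$ and $0<r\le1$ put
$$Q_l=\{a/b:a,b\in\IZ,\ |a|\le l!,\ 1\le b\le l!\},\qquad Y_r=\prod_{i\ge1}Q_{\lfloor ri\rfloor}.$$
The spaces $Y_r$ are compact and increase with $r$. Let $Y_r^N$ consist of the $y\in Y_r$ with $y_i=0$ for $i\le N$. Each rational $b$ satisfies $bQ_l\subset Q_{l+1}$ for large $l$. Consequently,
\begin{equation}\label{room}
\text{if $r<r'\le 1$ and $b\in\IQ$, then $bY_r^N\subset Y_{r'}^N$ for all large $N$.}
\end{equation}

A \emph{gauge} is a sequence $(\theta_i)_{i\ge1}$ of non-zero reals with $\sum i!\,|\theta_i|<\infty$. Given a gauge, each $y\in Y_1$ defines the character $k\mapsto k\sum y_i\theta_i$ (mod $1$) of $\IZ$. We denote the value of its recursive extension at $g\in G$ by $\la g,y\ra$. This pairing is additive in $g$ and respects integer linear relations in $y$. Put
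$$\nu_r^N(g)=\sup_{y\in Y_r^N}\|\la g,y\ra\|,\qquad\nu_r=\nu_r^0.$$
These are seminorms on $G$, bounded by $1/2$, non-decreasing in $r$ and non-increasing in $N$. For $k\in\IZ$ we have $\nu_1^N(k)\to0$ as $N\to\infty$.

Call a sequence $(g_n)$ in $G$ \emph{$(r,\alpha)$-tame} if $\lim_{N\to\infty}\lim_{n\to u_\alpha}\nu_r^N(g_n)=0$. Define the \emph{threshold} $t:M\to[0,1]$ recursively as follows. Put $t=1$ on $\IZ$ and $t(s+s')=\min\{t(s),t(s')\}$. Let $t(x_\alpha)$ be the supremum of all $r\in(0,1)$ such that $f_\alpha$ is $(r,\alpha)$-tame and $t(f_\alpha(n))>r$ for almost all $n$. Here $\sup\emptyset=0$. The next two lemmas describe the behavior below and above the threshold.

\begin{lem}\label{below}
Fix a gauge.
\begin{enumerate}
\item If $c\in G$ and $f_\alpha-c$ is $(r,\alpha)$-tame, then $\la x_\alpha-c,\cdot\ra$ is continuous on $Y_r$ and $\lim_{n\to u_\alpha}\nu_r(f_\alpha(n)-x_\alpha)=0$.
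\item If $s\in M$ and $r<t(s)$, then $\inf_{c\in\IZ}\nu_r(s+c)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By pointwise convergence, $\nu_r^N(x_\alpha-c)\le\lim_{n\to u_\alpha}\nu_r^N(f_\alpha(n)-c)$, which tends to $0$ as $N\to\infty$. Each $y\in Y_r$ is the sum of an element of $Y_r^N$ and one of the finitely many elements of $Y_r$ supported in $\{1,\dots,N\}$. This gives (1). Assertion (2) follows from (1), with $c=0$, by induction on the largest index occurring in $s$.
\end{proof}

\begin{lem}\label{above}
Fix a gauge and $\xi<\w_1$. Let $\mathcal P$ be a family of disjoint pairs $\{\alpha,\alpha'\}\subset\xi$ such that $f_\alpha$ and $f_{\alpha'}$ are integer-valued and $t(x_\alpha)=t(x_{\alpha'})=0$. Let $s\in M_\xi$, $t(s)<r\le1$ and $\delta>0$. Then there is $y\in Y_r$ such that $\|\la s,y\ra\|>1/2-\delta$ and $\la x_\alpha,y\ra=\la x_{\alpha'},y\ra$ for all $\{\alpha,\alpha'\}\in\mathcal P$.
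\end{lem}

\begin{proof}
Choose $\rho\in(t(s),r)$ different from the countably many numbers $t(x_\alpha)$ and $\sup\{r':f_\alpha-c\text{ is $(r',\alpha)$-tame}\}$, where $\alpha<\xi$ and $c\in M_\xi$.

Define recursively a set $E\subset\xi$ and an endomorphism $w$ of $M_\xi$ that vanishes on $\IZ$. If there is $c$ such that $w(f_\alpha(n))=c$ for almost all $n$ and $f_\alpha-c$ is $(\rho,\alpha)$-tame, put $w(x_\alpha)=c$. Otherwise put $\alpha$ into $E$ and let $w(x_\alpha)=x_\alpha$. The values of $w$ are sums of generators indexed by $E$. By Lemma~\ref{below}(1), $\la v-w(v),\cdot\ra$ is continuous on $Y_\rho$ for every $v\in M_\xi$. By induction and the choice of $\rho$, the equality $w(v)=0$ implies $t(v)>\rho$. Hence $w(s)\ne0$, and all pairs from $\mathcal P$ lie in $E$.

Let $Z$ be the group of all $z\in\IT^E$ with $z_\alpha=z_{\alpha'}$ for $\{\alpha,\alpha'\}\in\mathcal P$. It is a product of circles. For $z\in Z$ write $z(\sum m_\alpha x_\alpha)=\sum m_\alpha z_\alpha$. Each $v\in M_\xi$ gives a continuous function
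$$\Phi_v(y,z)=\la v-w(v),y\ra+z(w(v))$$
on the compact space $Y_\rho\times Z$.
\smallskip

\emph{Claim. Let $\alpha\in E$, $\e>0$, and let $O\subset Y_\rho\times Z$ be open and non-empty. For almost all $n$ there is $(y,z)\in O$ with $\|\Phi_{f_\alpha(n)}(y,z)-z_\alpha\|<\e$.}
\smallskip

Suppose first that $w\circ f_\alpha$ is not constant on any member of $u_\alpha$. Only finitely many sums of generators indexed by $E$ induce the same character of $Z$. So the character $z\mapsto z(w(f_\alpha(n)))-z_\alpha$ lies outside any given finite set for almost all $n$. A non-empty open subset of a product of circles is mapped onto $\IT$ by all but finitely many continuous characters. It therefore suffices to fix $y$ and vary $z$.

Now suppose that $w(f_\alpha(n))=c$ for almost all $n$, and put $g_n=f_\alpha(n)-c$. This sequence is not $(\rho,\alpha)$-tame. By the choice of $\rho$, it is not $(\rho',\alpha)$-tame for some $\rho'<\rho$. So there is $a>0$ such that, for every $N$, we have $\nu_{\rho'}^N(g_n)>a$ for almost all $n$. Fix an integer $m>1/\e$. Take $N$ so large that $O$ contains a set $(y^0+Y_\rho^N)\times\{z^0\}$ and that, by \eqref{room}, $(b/m!)Y_{\rho'}^N\subset Y_\rho^N$ for all integers $0\le b\le m\cdot m!/a$.

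For almost all $n$ there is $y\in Y_{\rho'}^N$ with $\|\la g_n,y\ra\|>a$. Put $\zeta=\la g_n,y/m!\ra$. By the pigeonhole principle, $\|j\zeta\|<\e$ for some $1\le j\le m$. On the other hand $\|j\zeta\|>a/m!$, since $\|m!\zeta\|>a$. So every point of $\IT$ is at distance less than $\e$ from some $lj\zeta$ with $0\le l\le m!/a$. All these multiples belong to $\la g_n,Y_\rho^N\ra$, and the Claim follows.
\smallskip

The open set $O_0=\{\|\Phi_s\|>1/2-\delta\}$ is non-empty: since $w(s)\ne0$, we can vary a constant $z$. Lemma~\ref{game} and the Claim give a sequence $(\alpha_k,n_k)$ in $E\times\w$ and non-empty open sets $O_k$ with the following properties. We have $\overline{O_{k+1}}\subset O_k$, the inequality $\|\Phi_{f_{\alpha_k}(n_k)}(y,z)-z_{\alpha_k}\|<2^{-k}$ holds on $O_{k+1}$, and $\{n_k:\alpha_k=\alpha\}\in u_\alpha$ for $\alpha\in E$.

Take $(y,z)\in\bigcap_kO_k$. Then $\Phi_{f_\alpha(n)}(y,z)\to z_\alpha$ along $u_\alpha$ for each $\alpha\in E$. If $\la x_\beta,y\ra=z_\beta$ for all $\beta\in E\cap\alpha$, then $\Phi_v(y,z)=\la v,y\ra$ for $v\in M_\alpha$, and so $\la x_\alpha,y\ra=z_\alpha$. By induction this holds for all $\alpha\in E$. Thus $\la s,y\ra=\Phi_s(y,z)$, and $y$ is as required.
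\end{proof}

\begin{lem}\label{newgauge}
For $0<\xi<\w_1$ there is a gauge such that $t=1$ on $M_\xi$, and $\nu_1(x_\alpha)=0$ whenever $\alpha<\xi$ and $f_\alpha$ is integer-valued.
\end{lem}

\begin{proof}
Define recursively a set $D\subset\xi$ and a homomorphism $\kappa:M_\xi\to\IZ$ that is the identity on $\IZ$. If $\kappa(f_\alpha(n))$ has the same value for almost all $n$, let $\kappa(x_\alpha)$ be this value. Otherwise put $\alpha$ into $D$ and let $\kappa(x_\alpha)=0$. The set $D$ contains every $\alpha<\xi$ with $f_\alpha$ integer-valued, in particular $\alpha=0$. By Lemma~\ref{game} choose $(\alpha_k,n_k)$ with $\{n_k:\alpha_k=\alpha\}\in u_\alpha$ for $\alpha\in D$, such that the integers $b_k=\kappa(f_{\alpha_k}(n_k))$ satisfy $b_0\ne0$ and $|b_{k+1}|\ge4^{k+1}|b_k|$.

Given $m$, put $\eta_m=1/b_m$. For $k\ge m$ choose $\eta_{k+1}\in b_{k+1}^{-1}\IZ$ within $1/|b_{k+1}|$ of $\eta_k$. The limit $\eta$ satisfies $|\eta-\eta_k|\le2/|b_{k+1}|$ for $k\ge m$. Hence
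$$0<|\eta|\le2/|b_m|\le2^{1-m},\qquad\|\eta b_k\|\le2\cdot4^{-\max\{k,m\}}\le2^{1-m-k}\quad(k\in\w).$$
For each $i\ge1$ let $d_i\geq 1$ be a common denominator of $Q_i$. Choose $m$ with $2^{1-m}i!\,d_i\le2^{-i}$, and put $\theta_i=d_i\eta$ for the corresponding $\eta$. Then $i!\,|\theta_i|\le2^{-i}$, and $\|a\theta_ib_k\|\le2^{-i-k}$ for $a\in Q_i$. So $(\theta_i)$ is a gauge with $\nu_1(b_k)\le2^{-k}$.

We check by induction that $\nu_1(v-\kappa(v))=0$ and $t(v)=1$ for $v\in M_\xi$. If this holds on $M_\alpha$, then
$$\nu_1(f_\alpha(n)-\kappa(x_\alpha))=\nu_1(\kappa(f_\alpha(n))-\kappa(x_\alpha))\to0\quad\text{along }u_\alpha.$$
Hence $\nu_1(x_\alpha-\kappa(x_\alpha))=0$ and $f_\alpha$ is $(1,\alpha)$-tame, so $t(x_\alpha)=1$.
\end{proof}

\begin{lem}\label{far}
Given countably many gauges and integers $(k_n)_{n\in\w}$, there are integers $a_n$ such that $(a_n)$ and $(a_n+k_n)$ are strictly increasing and the following holds. For each of the gauges and all $r$, $N$, both $\nu_r^N(a_n)$ and $\nu_r^N(a_n+k_n)$ are at least $1/4$ for all large $n$.
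\end{lem}

\begin{proof}
Fix a gauge, a rational $r$ and $N$, and put $B=\{g\in\w:\nu_r^N(g)<1/4\}$. Let $i>N$ and $L=\lfloor ri\rfloor!$. For $g\in B$ we have $\|b\theta_ig\|<1/4$ for $b=1,\dots,L$, whence $\|\theta_ig\|<1/(4L)$. So the upper density of $B$ is at most $1/(2L)+|\theta_i|$. Letting $i\to\infty$, we see that $B$ has density zero. There are countably many such sets $B$. Choose $a_n$ sufficiently large, with $a_n$ and $a_n+k_n$ outside the first $n$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ch}]
Identify the dual of $K$ with a countable group $\Gamma\subset\widehat\IZ$. By Propositions~\ref{dual} and \ref{attach}, it suffices to find a Tychonoff envelope of $\IZ$ whose continuous characters restrict exactly to $\Gamma$.
\smallskip

1. \emph{The recursion.} Let $\Omega=\w_1$. Using CH, write $\widehat\IZ\setminus\Gamma=\{\psi_\xi:\xi<\w_1\}$, and list the injective sequences in $M$ as $(h_\xi)_{\xi<\w_1}$, each occurring uncountably often. At stage $\xi$ the sequences $f_\alpha$ with $\alpha<3\xi$ are known, where $3\xi$ is the ordinal product. We call $x_{3\xi}$ and $x_{3\xi+1}$ the \emph{$\xi$-th twins}. The threshold of the $\xi$-th gauge is denoted by $t_\xi$. Stage $\xi$ consists of four choices.

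(i) If $\xi>0$, choose the $\xi$-th gauge by applying Lemma~\ref{newgauge} to $M_{3\xi}$. The $0$-th gauge is $\theta_i=(i!)^{-3}$. In either case $t_\xi=1$ on $M_{3\xi}$.

(ii) For all $\eta\le\xi$, $s\in M_{3\xi}$ and rationals $r\in(t_\eta(s),1]$, $\delta>0$, choose a character $\chi=\la\cdot,y\ra$ of the $\eta$-th gauge, with $y\in Y_r$, such that $\|\chi(s)\|>1/2-\delta$ and $\chi$ takes equal values at the $\zeta$-th twins for every $\zeta<\xi$. The last condition is automatic for $\zeta<\eta$, by Lemma~\ref{newgauge}. For $\eta\le\zeta<\xi$ it is provided by Lemma~\ref{above} and (iii) at stage $\zeta$. Let $W_\xi$ be the countable set of chosen characters.

(iii) By Lemma~\ref{local} there are integers $k_n$ such that $\chi(k_n)\to0$ for all $\chi\in\Gamma$ and $\|\psi_\xi(k_n)\|\ge1/8$. Choose $a_n$ by Lemma~\ref{far} for the gauges with indices $\eta\le\xi$. Pass to a subsequence so that $\chi(a_n)$ and $\chi(a_n+k_n)$ converge for all $\chi\in\Gamma\cup\{\psi_\xi\}$. Put $f_{3\xi}(n)=a_n$ and $f_{3\xi+1}(n)=a_n+k_n$. The $\xi$-th twins are then separated by $\psi_\xi$ and by no $\chi\in\Gamma$. Moreover, $t_\eta$ vanishes at both of them for all $\eta\le\xi$.

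(iv) Let $f_{3\xi+2}=h_\xi$ if its terms lie in $M_{3\xi}$. Otherwise let it be any injective sequence of integers.

The resulting system is complete.
\smallskip

2. \emph{The topology.} With each gauge we associate the functions
$$F(s)=\frac1{r'-r}\int_r^{r'}\nu_\rho(s+c)\,d\rho\qquad(c\in\IZ,\ 0<r<r'<1).$$
Give $M$ the weakest topology, not yet Hausdorff, in which the following functions are continuous:
\begin{itemize}
\item the characters from $\Gamma$;
\item the functions $F$ of all our gauges;
\item the functions $(\frac12-F)e^{2\pi i\chi}$, where $F$ belongs to the $\xi$-th gauge and $\chi\in W_\xi$.
\end{itemize}
We record three facts about the $\xi$-th gauge.

(A) If $\rho>t_\xi(s)$, then $\nu_\rho(s+c)=1/2$ for all $c\in\IZ$. This follows from Lemma~\ref{above}.

(B) If $\rho<t_\xi(s)$, then $\nu_\rho(v-s)\to0$ as $v\to s$, and every $\chi\in W_\xi$ is continuous at $s$. Indeed, take $\rho<r<r'<t_\xi(s)$ and $0<\delta<1/2$. By Lemma~\ref{below}(2) there is $c$ with $\nu_{r'}(s+c)<\delta$. For the corresponding $F$, the set $\{F<\delta\}$ is a neighborhood of $s$. On it $\nu_\rho(v+c)\le F(v)<\delta$, so $\nu_\rho(v-s)<2\delta$. Also $\frac12-F$ does not vanish there, which gives the continuity of $\chi$.

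(C) If along some net $\nu_\rho(v+c)\to\nu_\rho(s+c)$ for all $\rho\in(0,1)\setminus\{t_\xi(s)\}$, then $F(v)\to F(s)$ for each $F$ with parameter $c$. This follows by comparison with Riemann sums, since the integrands are monotone and uniformly bounded.

The topology is compatible. Indeed, $\nu_\rho(f_\alpha(n)+c)\to\nu_\rho(x_\alpha+c)$ along $u_\alpha$ for $\rho<t_\xi(x_\alpha)$, by Lemma~\ref{below}(1). For $\rho>t_\xi(x_\alpha)$ the same follows from (A) and pointwise convergence on $Y_\rho$. By (C), $F(f_\alpha(n))\to F(x_\alpha)$, and the characters converge by definition.
\smallskip

3. \emph{Addition is continuous.} Let $v_1\to s_1$ and $v_2\to s_2$, and put $v=v_1+v_2$, $s=s_1+s_2$. Consider the $\eta$-th gauge and fix $c\in\IZ$. If $\rho<t_\eta(s)=\min\{t_\eta(s_1),t_\eta(s_2)\}$, then $\nu_\rho(v-s)\to0$ by (B).

If $\rho>t_\eta(s)$, choose $\xi\ge\eta$ with $s_1,s_2\in M_{3\xi}$. For any $\delta>0$, step (ii) gives $\chi\in W_\xi$ with $\|\chi(\cdot)\|\le\nu_\rho$ and $\|\chi(s+c)\|>1/2-\delta$. Since $t_\xi(s_1)=t_\xi(s_2)=1$, this character is continuous at $s_1$ and $s_2$ by (B). Hence $\nu_\rho(v+c)\to1/2=\nu_\rho(s+c)$. By (C), $F(v)\to F(s)$ for all our functions $F$.

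Now consider $(\frac12-F)e^{2\pi i\chi}$ with $F$ from the $\xi$-th gauge and $\chi\in W_\xi$. If $F(s)=1/2$, its values at $v$ tend to $0$, which is its value at $s$. Otherwise $t_\xi(s)>0$ by (A). Then $\chi$ is continuous at $s_1$ and $s_2$ by (B), and again the values converge. Characters from $\Gamma$ are additive and continuous, so we conclude that $v\to s$.

As in Lemma~\ref{isolate}, it follows that $\IZ$ is dense and that every sequence in $M$ has a cluster point.
\smallskip

4. \emph{The integers are isolated.} We use the $0$-th gauge. For an integer $g\ne0$ let $i$ be least with $|g|\theta_i\le1/4$. Then $|g|\theta_i>1/(4i^3)$, so $1/4\le b|g|\theta_i\le1/2$ for some integer $1\le b\le i^3$. Given $r$ and $N$, for large $|g|$ we have $i>N$ and $i^3\le\lfloor ri\rfloor!$, and therefore $\nu_r^N(g)\ge1/4$.

Thus $f_\alpha$ is never tame if almost all its terms are integers. By induction, $t_0=0$ on $M\setminus\IZ$. A function $F$ of this gauge with $c=0$ vanishes at $0$ and equals $1/2$ on $M\setminus\IZ$. It is positive at all non-zero integers and at least $1/4$ at all but finitely many of them. So $\{0\}$ is clopen, and by translation so is $\{k\}$ for every $k\in\IZ$.
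\smallskip

5. \emph{The envelope.} Identify points of $M$ at which all the generating functions agree, that is, points with the same neighborhoods. By step 3 this is a congruence, and the quotient map is open. By steps 3 and 4 the quotient $\bar M$ is a Tychonoff envelope of $\IZ$. The characters from $\Gamma$ are continuous on it.

The $\zeta$-th twins are identified in $\bar M$. They are not separated by $\Gamma$. For $\xi\le\zeta$, all functions $F$ of the $\xi$-th gauge equal $1/2$ at both twins, by (iii) and (A). For $\xi>\zeta$, neither these functions nor the characters from $W_\xi$ separate them, by (i) and (ii).

Finally, a continuous character of $\bar M$ lifts to a continuous character $\psi$ of $M$. By compatibility, $\psi$ is the recursive extension of $\psi|\IZ$. It separates no twins, so $\psi|\IZ\ne\psi_\zeta$ for every $\zeta$. Hence $\psi|\IZ\in\Gamma$.
\end{proof}

\section{Some open problems}

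A countably compact semigroup containing $\C(p,q)$ and having trivial almost periodic compactification can, in ZFC, be Tychonoff (Theorem~\ref{main}) or contain $\C(p,q)$ densely (Theorem~\ref{dense}). We have obtained both properties at once only under CH.

\begin{prob}
Is Theorem~\ref{ch} provable in ZFC? Does it hold, at least consistently, for all non-metrizable compact monothetic groups as well?
\end{prob}

All our semigroups have proper ideals, so they leave open the following form of \cite[Problem 3]{BDG2}.

\begin{prob}
Does $\C(p,q)$ embed into a simple Tychonoff countably compact topological semigroup?
\end{prob}

\end{document}
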